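# On truncated variation for multidimensional semimartingales with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The truncated variation $\mathrm{TV}^c$ of a path is the length of the shortest curve that follows the path with accuracy $c/2$. Łochowski and Miłoś proved a law of large numbers for it, as $c\searrow0$, for continuous real semimartingales, and a central limit theorem for real diffusions. We prove both theorems in every dimension and in the presence of jumps.

First, for every semimartingale in $\mathbb R^d$, the process $c\,\mathrm{TV}^c$ converges almost surely to a functional of the matrix of brackets. This functional is in general nonlinear. Second, we prove a stable functional central limit theorem for elliptic Itô semimartingales with jumps of arbitrary activity, and for all Lévy processes. The limit is the sum of a mixed Gaussian martingale and the compensated total variation of the jumps.

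No formula for the shortest curve is available when $d\ge2$. We use instead a geometric regeneration property: near one explicit polygonal path, the minimization problem splits exactly into a past and a future part.

*Keywords:* truncated variation, semimartingales, Lévy processes, stable convergence, regeneration.

## 1. Introduction and results

For a càdlàg function $f:[a,b]\to\mathbb R^d$ and $c\ge0$, put
$$
\mathrm{TV}^c(f,[a,b]):=\inf\Big\{\mathrm{TV}(g,[a,b]):\ \sup_{a\le t\le b}|g(t)-f(t)|\le c/2\Big\}.\tag{1.1}
$$
Here $|\cdot|$ is the Euclidean norm, $\mathrm{TV}$ is the total variation, and $g$ need not be continuous. For $d=1$ this is the *truncated variation*, introduced in [7] as the supremum over partitions of $\sum_i(|f(t_{i+1})-f(t_i)|-c)_+$ and identified with (1.1) in [8]. We take (1.1) as the definition in all dimensions and write $\mathrm{TV}^c(X,t):=\mathrm{TV}^c(X,[0,t])$.

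Łochowski and Miłoś [11] proved that $c\,\mathrm{TV}^c(X,t)\to\langle X\rangle_t$ almost surely for continuous real semimartingales. For real diffusions with Lipschitz coefficients and $\sigma>0$, they showed that $\mathrm{TV}^c(X,t)-\langle X\rangle_t/c$ converges in law to $3^{-1/2}B_{\langle X\rangle_t}$. They left processes with jumps for future work. The law of large numbers was later extended to all real semimartingales [9]. Related results concern level crossings of real diffusions [10] and of fractional Brownian motion [3]. For vector-valued Lévy processes, [2] estimates the cost of uniform approximation up to multiplicative constants. To our knowledge, the literature contains neither the exact first order asymptotics for $d\ge2$ nor a small-$c$ central limit theorem with jumps.

The one-dimensional theory rests on an explicit minimizer, which is adapted up to an additive constant, and on a time change to Brownian motion. Neither tool is available for $d\ge2$.

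Our results involve three constants. Let $Z$ be a centered, square integrable Lévy process with Gaussian covariance $\Sigma$ and Lévy measure $\nu$, and let $w$ be a standard Brownian motion in $\mathbb R^d$. Define
$$
\ell^c(\Sigma,\nu):=\lim_{t\to\infty}\frac{\mathbb E\,\mathrm{TV}^c(Z,t)}t,\qquad
\kappa(\Sigma):=\ell^1(\Sigma,0),\qquad
v(\Sigma):=\lim_{n\to\infty}\frac{\operatorname{Var}\mathrm{TV}^1(\Sigma^{1/2}w,n)}n .\tag{1.2}
$$

**Fact 1.** *These limits exist and are finite, and $\ell^c(\Sigma,0)=\kappa(\Sigma)/c$. The functions $\kappa$ and $v$ are continuous, $\kappa$ is positively homogeneous of degree one, and $\|\Sigma\|_{\rm op}\le\kappa(\Sigma)\le\sqrt d\operatorname{tr}\Sigma$. If $\Sigma\ne0$, then $v(\Sigma)>0$. For $d=1$ we have $\kappa(\Sigma)=\Sigma$ and $v(\Sigma)=\Sigma/3$.*

### 1.1. First order behavior of semimartingales

**Theorem 2.** *Let $X$ be a càdlàg semimartingale in $\mathbb R^d$. Write the matrix of brackets of its continuous martingale part as $\int_0^tQ_s\,dA_s$, with $A$ continuous and increasing. Then almost surely, uniformly for $t$ in compact sets,*
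$$
\lim_{c\searrow0}c\,\mathrm{TV}^c(X,t)=\int_0^t\kappa(Q_s)\,dA_s .
$$

**Remark 3.** The limit is not the quadratic variation in general. We have $\kappa(\Sigma)=\operatorname{tr}\Sigma$ when $\Sigma$ has rank one, but Section 3.1 shows that $\kappa(I_d)\le d/\sqrt2+o(1)$ as $d\to\infty$. On the other hand, if $g$ is adapted, càdlàg and within $c/2$ of $w$, Itô's formula for $|w-g|^2$ gives $\mathbb E\,\mathrm{TV}(g,[0,t])\ge td/c-c/4$. So in high dimensions no adapted approximation is asymptotically shortest.

### 1.2. Second order behavior of Itô semimartingales

Let $W$ be a $d'$-dimensional Brownian motion and $\mathfrak p$ an independent Poisson random measure with intensity $ds\,\lambda(dz)$, both relative to a filtration $(\mathcal F_t)$. Let $\mathfrak q$ be the compensated measure. Consider the $\mathbb R^d$-valued process
$$
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int\gamma_s(z)\,\mathfrak q(ds,dz)+P_t,\tag{1.3}
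$$
where $b,\sigma,\gamma$ are predictable. The process $P$, which accommodates large jumps, is an adapted pure jump process of finite variation with no jumps in common with $X-P$. Put $\Sigma_s:=\sigma_s\sigma_s^{\top}$, and let $\nu_s$ be the image of $\lambda$ under $\gamma_s$, restricted to $\mathbb R^d\setminus\{0\}$.

We assume that there are a constant $K$ and a bounded nonnegative function $\Gamma\in L^2(\lambda)$ such that the following hold.

- **(H1)** $|b_s|\le K$, $|\sigma_s|\le K$, $\Sigma_s\ge K^{-1}I_d$ and $|\gamma_s(z)|\le\Gamma(z)$.
- **(H2)** For $s<t$, $\ \mathbb E[|\sigma_t-\sigma_s|^2\mid\mathcal F_s]\le K(t-s)$ and $\mathbb E[|\gamma_t(z)-\gamma_s(z)|^2\mid\mathcal F_s]\le K(t-s)\Gamma(z)^2$.
- **(H3)** For almost every $s$ there is an $\mathcal F_s$-measurable linear map $\Theta_s:\mathbb R^{d'}\to\mathbb R^{d\times d'}$, of norm at most $K$, such that
$$
h^{-1/2}\sup_{u\le h}|\sigma_{s+u}-\sigma_s-\Theta_s(W_{s+u}-W_s)|\to0\quad\text{in probability as }h\searrow0 .
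$$

Since $d'$ may exceed $d$, the process $W$ can include the noise driving a stochastic volatility. Define
$$
J_t:=\int_0^t\!\!\int|\gamma_s(z)|\,\mathfrak q(ds,dz)+\mathrm{TV}(P,[0,t]).\tag{1.4}
$$
Let $B$ be a real Brownian motion, defined on an extension of the probability space and independent of the original one. We write $G^c\to^{st}U$ if $\mathbb E[\zeta\Phi(G^c)]\to\mathbb E[\zeta\Phi(U)]$ for every bounded random variable $\zeta$ on the original space, every $T$, and every bounded continuous $\Phi$ on the Skorohod space over $[0,T]$. Our main result is the following.

**Theorem 4.** *Assume (H1)–(H3). As $c\searrow0$,*
$$
\mathrm{TV}^c(X,t)-\int_0^t\ell^c(\Sigma_s,\nu_s)\,ds-J_t\ \to^{st}\ \int_0^tv(\Sigma_s)^{1/2}\,dB_s .\tag{1.5}
$$
*If $\int\Gamma\,d\lambda<\infty$, in particular if $\gamma=0$, then also*
$$
\mathrm{TV}^c(X,t)-\frac1c\int_0^t\kappa(\Sigma_s)\,ds-\sum_{s\le t}|\Delta X_s|\ \to^{st}\ \int_0^tv(\Sigma_s)^{1/2}\,dB_s .\tag{1.6}
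$$

**Corollary 5.** *Let $L$ be any Lévy process without Gaussian part, independent of $W$, and let*
$$
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+h(X_{t-})\,dL_t ,
$$
*where $b,\sigma,h$ are Lipschitz and $\sigma\sigma^\top$ is everywhere positive definite. Then (1.5) holds, with $\gamma_s(z)=h(X_{s-})z1_{\{|z|\le1\}}$ and with $P$ collecting the jumps for which $|\Delta L|>1$. If $L$ has finite variation, then (1.6) holds.*

**Remark 6.** The process $J$ is a renormalized total variation of the jumps. It is finite even when $\sum|\Delta X_s|$ diverges, and in that case the centering $\kappa/c$ is no longer correct. Indeed, remove the jumps of size at most $\eta$ by Jensen's inequality, the larger ones by (2.4) below, and the remaining drift by convexity and symmetry. This gives
$$
\ell^c(\Sigma,\nu)-\kappa(\Sigma)/c\ge\int_{|x|>\eta}(|x|-2c)\,\nu(dx)\qquad\text{for every }\eta>0 .
$$
So the left side tends to infinity whenever $\int|x|\,\nu(dx)=\infty$.

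**Remark 7.** For $d=1$ and $h=0$, Corollary 5 is the central limit theorem of [11]. For $d=1$, the upward and downward truncated variations equal $\frac12(\mathrm{TV}^c(X,t)\pm(X_t-X_0))$ up to an error of at most $c$; see [11, Section 2]. Their joint limit theorem in the presence of jumps therefore follows too.

**Remark 8.** The proof has three steps.

The first is Theorem 12, a deterministic regeneration property. In dimension one, regeneration at successive $c$-extrema underlies [11] and the study of the taut string in [12]. Our argument is based on convexity. It uses the value functions known in the theory of online algorithms as work functions, as in [13].

The second step expands $\mathrm{TV}^c$ into local terms with exponentially decaying weights.

The third step identifies the centering. Freezing the coefficients on windows of length $c^2$ causes a total error of the same order as the fluctuations, and we must show that it cancels. For realized power variations, the analogous cancellation comes from a Taylor expansion of an even function [1, 5]. Since $\mathrm{TV}^c$ is not smooth, we obtain it from Girsanov's theorem.

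### 1.3. Lévy processes

For Lévy processes no ellipticity is needed.

**Theorem 9.** *Let $X$ be any Lévy process in $\mathbb R^d$, with Gaussian covariance $\Sigma$, possibly singular or zero. Write it in the form (1.3) with $\gamma(z)=z1_{\{|z|\le1\}}$. As $c\searrow0$,*
$$
\mathrm{TV}^c(X,t)-\mathbb E\,\mathrm{TV}^c(X-P,t)-J_t\ \to^{st}\ v(\Sigma)^{1/2}B_t .
$$

**Remark 10.** We do not know closed formulas for $\kappa$ and $v$ when $d\ge2$. We also do not treat second order behavior when the coefficients are random and $\Sigma_s$ is degenerate.

Section 2 contains the pathwise results and two moment estimates. Section 3 proves Fact 1, Theorems 4 and 9, and Corollary 5. Section 4 proves Theorem 2.

## 2. Properties of the truncated variation

We abbreviate $F:=\mathrm{TV}^1$. We write $\|f\|_I$ for the supremum norm on an interval $I$, and $\|\xi\|_p$ for the $L^p$ norm of a random variable. A function $g$ satisfying the constraint in (1.1) is called *admissible*.

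### 2.1. Basic inequalities

By compactness and right-continuity, $\mathrm{TV}^c(f,[a,b])$ is the supremum of the corresponding minima over finite subsets of a countable dense set containing $b$. Hence it is measurable in $f$. It is unchanged if we replace $f$ by $-f$, add a constant, or reparametrize time.

Adding and rescaling admissible functions gives
$$
\mathrm{TV}^{c_1+c_2}(f_1+f_2)\le\mathrm{TV}^{c_1}(f_1)+\mathrm{TV}^{c_2}(f_2),\qquad \mathrm{TV}^{rc}(rf)=r\,\mathrm{TV}^c(f)\quad(r>0).\tag{2.1}
$$
Thus $\mathrm{TV}^c(f)$ is jointly convex in $(c,f)$ and nonincreasing in $c$. It changes by at most $\mathrm{TV}(g)$ when $g$ is added to $f$. Restricting and gluing admissible functions gives, for $a\le s\le b$,
$$
0\le\mathrm{TV}^c(f,[a,b])-\mathrm{TV}^c(f,[a,s])-\mathrm{TV}^c(f,[s,b])\le c.\tag{2.2}
$$
For a unit vector $e$, projecting and working coordinatewise gives
$$
\mathrm{TV}^c(\langle e,f\rangle)\le\mathrm{TV}^c(f)\le\sum_{i=1}^d\mathrm{TV}^{c/\sqrt d}(f^i).\tag{2.3}
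$$

If $h$ is a càdlàg step function with $n$ jumps, all at continuity points of $f$, then
$$
\mathrm{TV}(h)-2cn\le\mathrm{TV}^c(f+h)-\mathrm{TV}^c(f)\le\mathrm{TV}(h).\tag{2.4}
$$
For the lower bound, let $g$ be admissible for $f+h$ and of finite variation. Then $g-h$ is admissible for $f$. At a jump time $\tau$ of $h$, the increment $g(\tau)-g(\tau-)$ is within $c$ of $\Delta h(\tau)$. So subtracting this jump lowers the variation by at least $|\Delta h(\tau)|-2c$.

Finally, divide $[a,b]$ into closed intervals $I_j$. Taking $g=0$ on those intervals where this is admissible, we get
$$
F(f,[a,b])\le\sum_j\big(F(f,I_j)+2\|f\|_{I_j}+1\big)1_{\{\|f\|_{I_j}>1/2\}}.\tag{2.5}
$$

Let $N(f)=N(f,[a,b])$ be the least $n$ for which there is a partition $a=t_0<\dots<t_n=b$ with $\operatorname{diam}f([t_{i-1},t_i))\le1/4$ for all $i$. This number does not increase on passing to a subinterval.

**Lemma 11.** *For $0\le\theta\le1/2$ and càdlàg $f,f'$,*
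$$
|\mathrm{TV}^{1\pm\theta}(f)-F(f)|\le2\theta N(f),\qquad |F(f)-F(f')|\le6\|f-f'\|_{[a,b]}\,(N(f)+N(f')).
$$

*Proof.* For any partition as above, let $S(f):=\sum_i|f(t_i)-f(t_{i-1})|$. The step function with values $f(t_i)$ is admissible for $c=1/2$, so
$$
S(f)-n\le F(f)\le\mathrm{TV}^{1/2}(f)\le S(f).
$$
The first claim follows by convexity in $c$.

Let $\eta:=\|f-f'\|_{[a,b]}$. If $\eta\le1/4$, then $F(f')\le\mathrm{TV}^{1-2\eta}(f)\le F(f)+4\eta N(f)$. If $\eta>1/4$, take a common refinement of optimal partitions for $f$ and $f'$, with $n\le N(f)+N(f')$ pieces. Then $F(f')\le S(f)+2\eta n\le F(f)+6\eta n$. Now exchange $f$ and $f'$. ∎

### 2.2. Regeneration

**Theorem 12.** *There are a piecewise linear function $\varphi:[0,1]\to\mathbb R^d$ with $\varphi(0)=0$ and a number $\rho>0$ with the following property. If $f$ is càdlàg and $\|f-f(0)-\varphi\|_{[0,1]}\le\rho$, then for all $a,a'\le0$ and $b,b'\ge1$,*
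$$
F(f,[a,b])+F(f,[a',b'])=F(f,[a,b'])+F(f,[a',b]).\tag{2.6}
$$

*Proof.* By scaling and translation invariance we may work with $c=2$, so that the tube has radius one, and drop the normalization at time $0$. We construct $\varphi$ and $\rho$ such that, if $\|f-\varphi\|_{[0,1]}\le\rho$, then $\mathrm{TV}^2(f,[a,b])$ is a function of $a$ plus a function of $b$.

*Step 1: the polygon.* Let $e=e_1,e_2,\dots,e_d$ be the standard basis. Consider the $d+1$ points
$$
-e,\ \tfrac12e_2,\ \dots,\ \tfrac12e_d,\ e .
$$
Their consecutive differences form a basis. Let $n_1^*,\dots,n_d^*$ be the unit vectors in these directions. The intermediate points lie in the open unit ball. So by continuity there is $\varepsilon_0>0$ with the following property.

> $(*)$ Suppose that $|\alpha|,|\beta|\le1$, and that $|\alpha-e|$, $|\beta-e|$ and all $|n_j-n_j^*|$ are at most $\varepsilon_0$. Then $\alpha+\beta=\sum_jr_jn_j$ with all $r_j>0$, and the vectors $u_j:=-\alpha+\sum_{i\le j}r_in_i$, $0\le j\le d$, have norm at most one.

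For a large $R$, to be fixed in Step 3, let $\varphi$ run linearly through the points
$$
Re,\ 0,\ -n_1^*,\ 0,\ -n_2^*,\ 0,\ \dots,\ -n_d^*,\ 0,\ Re .
$$
Let $I_j$ be the closed time interval of the excursion from $0$ to $-n_j^*$ and back, and let $[s_1,s_2]:=\bigcup_jI_j$. The constants in $O(\cdot)$ below depend only on $d$.

*Step 2: a corner point.* Put $h_j(x):=\sup_{t\in I_j}|f(t)-x|$. For $|x|\le1/4$,
$$
h_j(x)=|x+n_j^*|+O(\rho)=1+\langle n_j^*,x\rangle+O(|x|^2+\rho).
$$
Let $V$ be the matrix with rows $n_j^*$. For small $\rho$, the continuous map $x\mapsto x-V^{-1}(h_j(x)-1)_{j\le d}$ sends the closed ball of radius $\sqrt\rho$ into a ball of radius $O(\rho)$, both centered at $0$. By Brouwer's theorem there is a point $p=O(\rho)$ with $h_j(p)=1$ for every $j$. It depends only on $f|_{[0,1]}$, and the constant function $p$ is admissible on $[s_1,s_2]$.

Choose $y_j$ in the closure of $f(I_j)$ with $|p-y_j|=1$, and put $n_j:=p-y_j$. The point $y_j$ is within $\rho$ of the segment $[0,-n_j^*]$ and has norm at least $1-|p|$. Hence $n_j=n_j^*+O(\rho)$. If $g$ is admissible, then
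$$
\langle g(t)-p,n_j\rangle\le1+\langle f(t)-p,n_j\rangle ,
$$
and the right side tends to $0$ as $f(t)\to y_j$. Therefore
$$
\inf_{t\in I_j}\langle g(t)-p,n_j\rangle\le0 .\tag{2.7}
$$

*Step 3: the directions of arrival and departure.* With infima over admissible $g$, define
$$
\psi_a(x):=\inf_g\{\mathrm{TV}(g,[a,s_1])+|g(s_1)-x|\},\qquad
\psi^b(x):=\inf_g\{|x-g(s_2)|+\mathrm{TV}(g,[s_2,b])\}.
$$
Both functions are convex and $1$-Lipschitz. Let $-\alpha$ and $-\beta$ be subgradients of $\psi_a$ and $\psi^b$ at $p$. We claim that $\alpha$ and $\beta$ are close to $e$, uniformly in $a$, $b$ and $f$.

Given $\varepsilon>0$, choose $R$ so that $|y-e/2|\le|y|-1/2+\varepsilon$ whenever $|y-Re|\le2$. Let $g$ be admissible on $[a,s_1]$ and put $y:=g(0)$. There is a point $y'$ with $|y'-y|\le2\rho$ and $|y'-Re|\le1-\rho$. On $(0,s_1]$, replace $g$ by the linear path from $y'$ to $e/2$. This path stays within $1-\rho$ of $\varphi$, so it is admissible. Consequently
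$$
\psi_a(e/2)\le\mathrm{TV}(g,[a,0])+|y|-\tfrac12+\varepsilon+4\rho .
$$
Also $\mathrm{TV}(g,[a,0])+|y|\le\mathrm{TV}(g,[a,s_1])+|g(s_1)-p|+|p|$. Taking the infimum over $g$, we obtain
$$
\psi_a(e/2)\le\psi_a(p)-\tfrac12+\varepsilon+O(\rho).
$$
The subgradient inequality now gives $\langle\alpha,e\rangle\ge1-2\varepsilon-O(\rho)$. Since $|\alpha|\le1$, this proves the claim for $\alpha$. The argument for $\beta$ is the same with time reversed. Fix $\varepsilon$, then $R$ and $\rho$, so that $(*)$ applies.

*Step 4: the splitting.* We show that
$$
\mathrm{TV}^2(f,[a,b])=\psi_a(p)+\psi^b(p).
$$
The inequality $\le$ follows by taking $g=p$ on $(s_1,s_2)$. Conversely, let $g$ be admissible, let $t_j\in I_j$, and put $x_j:=g(t_j)$. Using $u_0=-\alpha$, $u_d=\beta$ and $|u_j|\le1$, we get
$$
\begin{aligned}
\mathrm{TV}(g,[a,b])&\ge\psi_a(x_1)+\sum_{j=1}^{d-1}|x_{j+1}-x_j|+\psi^b(x_d)\\
&\ge\psi_a(p)+\psi^b(p)+\langle u_0,x_1-p\rangle+\sum_{j=1}^{d-1}\langle u_j,x_{j+1}-x_j\rangle-\langle u_d,x_d-p\rangle\\
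&=\psi_a(p)+\psi^b(p)-\sum_{j=1}^dr_j\langle n_j,x_j-p\rangle .
\end{aligned}
$$
Optimizing over the $t_j$ and using (2.7) finishes the proof. ∎

Call $[i,i+1]$ a *regeneration interval* of $f$ if $\|f(i+\cdot)-f(i)-\varphi\|_{[0,1]}\le\rho$. Put $\Delta_1(f):=F(f,[0,1])$ and, for $k\ge2$,
$$
\Delta_k(f):=F(f,[0,k])-F(f,[1,k])-F(f,[0,k-1])+F(f,[1,k-1]).
$$
Telescoping gives
$$
F(f,[0,n])=\sum_{k=1}^n\sum_{i=0}^{n-k}\Delta_k(f(i+\cdot)).\tag{2.8}
$$
For $k\ge2$, inequality (2.2) gives $|\Delta_k(f)|\le1$. By Theorem 12, $\Delta_k(f)=0$ if $[1,k-1]$ contains a regeneration interval.

### 2.3. Moment estimates

For a vector martingale $M$, we write $\langle M\rangle$ for the trace of its predictable bracket.

**Lemma 13.** *Let $Y=M+A$, where $M$ is a square integrable martingale and both $\langle M\rangle$ and $A$ are $K_0$-Lipschitz in time. For $k\ge1$, $p<\infty$ and $0<\theta\le1$,*
$$
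\|N(Y,[0,k])\|_p\le Ck,\qquad\mathbb E\,\mathrm{TV}^\theta(M,[0,k])^2\le Ck\,\theta^{-2}\,\mathbb E\langle M\rangle_k ,
$$
*where $C$ depends only on $K_0$ and $p$.*

*Proof.* Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $|Y-Y_{\tau_j}|\ge1/8$. By Doob's inequality there is $h=h(K_0)>0$ such that $\mathbb P(\tau_{j+1}-\tau_j\le h\mid\mathcal F_{\tau_j})\le1/2$. So the number of $\tau_j$ in an interval of length $h$ has a geometric tail. The first estimate follows by Minkowski's inequality.

For the second estimate, define $\tau_j$ in the same way for $M$, with threshold $\theta/2$, and stop at time $k$. Put $D_j:=M_{\tau_{j+1}}-M_{\tau_j}$ and $\xi_j:=|D_j|1_{\{|D_j|\ge\theta/2\}}$. Approximation by a step function gives $\mathrm{TV}^\theta(M,[0,k])\le\sum_j\xi_j$.

The sum $\sum_j(\xi_j-\mathbb E[\xi_j\mid\mathcal F_{\tau_j}])$ has second moment at most $\mathbb E\langle M\rangle_k$. Moreover, $\mathbb E[\xi_j\mid\mathcal F_{\tau_j}]\le2a_j/\theta$, where $a_j:=\mathbb E[|D_j|^2\mid\mathcal F_{\tau_j}]$. Finally,
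$$
\mathbb E\Big(\sum_ja_j\Big)^2\le2\sum_j\mathbb E\Big[a_j\,\mathbb E\Big[\sum_{i\ge j}a_i\,\Big|\,\mathcal F_{\tau_j}\Big]\Big]\le2K_0k\,\mathbb E\langle M\rangle_k .\qquad∎
$$

For continuous $f$ we have $F(f)\le N(f)/4$. Hence Lemmas 11 and 13 show that $\sigma\mapsto F(\sigma w,[0,k])$ is continuous with values in every $L^p$, $p<\infty$.

**Lemma 14.** *Let $Y$ be a Lévy process, $m\ge1$, and*
$$
R_n:=F(Y,[0,nm])-\sum_{j<n}F(Y,[jm,(j+1)m]).
$$
*Then $\operatorname{Var}R_n\le n$ and $\big\|\max_{j\le n}|R_j-\mathbb ER_j|\big\|_2\le2\sqrt n+1$.*

*Proof.* The variable $R_n$ is a bounded function of $n$ independent blocks of increments. By (2.2), for each block it differs by a number in $[0,2]$ from a quantity that does not depend on that block. The Efron–Stein inequality gives $\operatorname{Var}R_n\le n$.

Again by (2.2), $R_j-\mathbb ER_j$ is within $1$ of the conditional expectation of $R_n-\mathbb ER_n$ given the first $j$ blocks. Now apply Doob's inequality. ∎

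## 3. Proofs of the central limit theorems

### 3.1. The constants

*Proof of Fact 1.* The function $t\mapsto\mathbb E\,\mathrm{TV}^c(Z,t)$ is finite by Lemma 13. By (2.2) it is superadditive, and it becomes subadditive after adding $c$. Hence $\ell^c$ exists and
$$
t\ell^c-c\le\mathbb E\,\mathrm{TV}^c(Z,t)\le t\ell^c.\tag{3.1}
$$
Brownian scaling gives $\ell^c(\Sigma,0)=\kappa(\Sigma)/c$ and the homogeneity of $\kappa$.

Let $\sigma=\Sigma^{1/2}$ and $s_m:=(m^{-1}\operatorname{Var}F(\sigma w,[0,m]))^{1/2}$. Lemma 14 gives $|s_{nm}-s_m|\le m^{-1/2}$, and so $|s_n-s_m|\le n^{-1/2}+m^{-1/2}$. Thus $v$ exists and
$$
|s_m-v(\Sigma)^{1/2}|\le m^{-1/2}.\tag{3.2}
$$
By (3.1) and (3.2), $\kappa$ and $v^{1/2}$ are uniform limits of continuous functions.

These two bounds also show that $c\,\mathrm{TV}^c(\sigma w,1)\to\kappa(\Sigma)$ in $L^2$ along $c=1/n$. For $d=1$, [11, Theorem 1] then gives $\kappa(\Sigma)=\Sigma$. The bounds on $\kappa$ in general follow from (2.3). The value $v(\Sigma)=\Sigma/3$ for $d=1$ follows by comparing Theorem 9 with [11, Theorem 5]; it is not used below.

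It remains to prove that $v(\Sigma)>0$ for $\Sigma\ne0$. Let $1/h$ be an integer. Write $w=w'+w''$, where $w''$ is the linear interpolation of $w$ at mesh $h$ and $w'$ is an independent concatenation of Brownian bridges. The function
$$
G(r):=\mathbb EF(\sigma w'+r\sigma w'',[0,n])
$$
is convex. Differentiating the Gaussian density of the increments of $rw''$ gives
$$
G'(1)=\mathbb E[F(\sigma w,[0,n])\,S],\qquad S:=\sum_{j<n/h}\big(|w_{(j+1)h}-w_{jh}|^2/h-d\big).
$$
Here $\mathbb ES=0$ and $\mathbb ES^2=2dn/h$.

By (2.5) and the Gaussian tail of a bridge, $G(0)\le Cnh^{-1}e^{-1/(Ch)}$. Fix $h$ so that this is at most $n\kappa(\Sigma)/2$. Then (3.1) gives
$$
G'(1)\ge G(1)-G(0)\ge n\kappa(\Sigma)/2-1 .
$$
The Cauchy–Schwarz inequality yields $v(\Sigma)\ge h\kappa(\Sigma)^2/(8d)>0$. ∎

*Proof of the estimate in Remark 3.* Take $w$ two-sided, and let $g_t$ be its average over $[t-1/d,t+1/d]$. Then $\mathbb E|g_t'|\le d/\sqrt2$. The process $w-g$ is stationary, with independent Gaussian coordinates of variance $1/(6d)$.

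Let $I$ be an interval of length $d^{-2}$. With probability at least $1-Ce^{-d/C}$, the value of $|w-g|^2$ at the left end of $I$ is at most $1/5$, and both $w$ and $g$ move by at most $1/50$ on $I$. On this event $\|w-g\|_I\le1/2$. By (2.3) and Lemma 13, the other factor in (2.5) has $L^2$ norm bounded by a polynomial in $d$. Hence $\mathbb EF(w-g,[0,n])/n\to0$ as $d\to\infty$, uniformly in $n$. Now use $F(w)\le F(w-g)+\mathrm{TV}(g)$. ∎

### 3.2. Local approximation, and the proof for Lévy processes

This subsection uses only (H2) and the upper bounds in (H1). Fix $T>0$ and let $c\le1$. Constants $C$ do not depend on $c$, $s$ or $k$.

Approximating $P$ in total variation by step functions and using (2.4), we see that
$$
\mathrm{TV}^c(X,t)-\mathrm{TV}^c(X-P,t)\to\mathrm{TV}(P,[0,t])
$$
almost surely, uniformly on $[0,T]$. So we may assume that $P=0$. The same observation shows that (1.6) follows from (1.5): if $\int\Gamma\,d\lambda<\infty$, move all the jumps into $P$ and their compensator into $b$.

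For $s\ge0$ define the rescaled processes
$$
X^s_u:=\frac{X_{s+c^2u}-X_s}c,\qquad w^s_u:=\frac{W_{s+c^2u}-W_s}c,\qquad J^s_u:=\frac{J_{s+c^2u}-J_s}c .
$$
Then $\mathrm{TV}^c(X,[s,s+kc^2])=cF(X^s,[0,k])$.

Let $Z^s$ be defined like $X^s$, but with the coefficients after time $s$ replaced by $(0,\sigma_s,\gamma_s)$. Given $\mathcal F_s$, it is a rescaled centered Lévy process with characteristics $(\Sigma_s,\nu_s)$. Lemma 13 applies to $X^s$ and $Z^s$ with a fixed $K_0$, also conditionally on $\mathcal F_s$.

For $\eta>0$ put $a(\eta):=\int_{\{\Gamma\le\eta\}}\Gamma^2d\lambda$, which tends to $0$ with $\eta$. Decompose
$$
X^s=\sigma_sw^s+A+M+Q\tag{3.3}
$$
as follows.

- $Q$ is the sum of the jumps with $\Gamma(z)>\eta$. Their number on $[0,m]$ is at most a Poisson variable $\mathcal N$ with mean $mc^2\lambda(\Gamma>\eta)$.
- $A$ consists of the drift and the compensator of these jumps. It satisfies $|A'|\le C_\eta c$.
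- $M$ is the remaining martingale. Its bracket is Lipschitz with a fixed constant, and $\mathbb E[\langle M\rangle_m\mid\mathcal F_s]\le Km^2c^2+m\,a(\eta)$.

Letting $c\to0$ and then $\eta\to0$, we obtain, for fixed $m$ and $\varepsilon>0$,
$$
\mathbb P\big(\|X^s-\sigma_sw^s\|_{[0,m]}>\varepsilon\mid\mathcal F_s\big)\to0\quad\text{uniformly in }s\text{ and }\omega.\tag{3.4}
$$
The same holds for $Z^s$.

**Lemma 15.** *For fixed $m$, let*
$$
E_m(s):=\sup_{0\le u\le u'\le m}\big|F(X^s,[u,u'])-(J^s_{u'}-J^s_u)-F(\sigma_sw^s,[u,u'])\big| .
$$
*Then $\sup_s\|E_m(s)\|_2\to0$ as $c\searrow0$.*

*Proof.* Use (3.3). On each subinterval of $[0,m]$, inequality (2.4) gives
$$
|F(X^s)-F(X^s-Q)-\mathrm{TV}(Q)|\le2\mathcal N .
$$
For $0<\theta\le1/2$, (2.1) and Lemma 11 give
$$
|F(X^s-Q)-F(\sigma_sw^s)|\le2\theta N(\sigma_sw^s,[0,m])+\mathrm{TV}^\theta(M,[0,m])+C_\eta cm .
$$
Finally, $J^s_u-\mathrm{TV}(Q,[0,u])$ is a martingale with bracket at most $u\,a(\eta)$, plus a drift of size at most $C_\eta cu$. By Lemma 13 and Doob's inequality,
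$$
\limsup_{c\searrow0}\sup_s\|E_m(s)\|_2\le C_m\big(\theta+\theta^{-1}a(\eta)^{1/2}\big).
$$
Let $\eta\to0$ and then $\theta\to0$. ∎

For fixed $m$ put $T_j:=jmc^2$. There are $O(c^{-2})$ such points in $[0,T]$. Second moments show that $c\max_jE_{2m}(T_j)\to0$ in probability. Fourth moments show the same for $c\max_jF(\sigma_{T_j}w^{T_j},[0,2m])$. Hence
$$
\sup_{0\le r\le r'\le T,\ r'-r\le mc^2}\big|\mathrm{TV}^c(X,[r,r'])-(J_{r'}-J_r)\big|\to0\quad\text{in probability}.\tag{3.5}
$$

**Lemma 16.** *Let $\Xi$ be a measurable functional of continuous paths on $[0,m]$ with $\Xi(-f)=\Xi(f)$. Suppose that $\sigma\mapsto\Xi(\sigma w)$ is continuous with values in $L^4$, where $w$ is a $d'$-dimensional Brownian motion. Put $V(\sigma):=m^{-1}\operatorname{Var}\Xi(\sigma w)$ and*
$$
\zeta_j:=c\,\big(\Xi(\sigma_{T_j}w^{T_j})-\mathbb E[\Xi(\sigma_{T_j}w^{T_j})\mid\mathcal F_{T_j}]\big).
$$
*Then $\sum_{j:\,T_{j+1}\le t}\zeta_j\to^{st}\int_0^tV(\sigma_s)^{1/2}dB_s$.*

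*Proof.* By Jacod's stable limit theorem [5, Theorem 2.2.15], the conclusion holds for conditionally centered, $\mathcal F_{T_{j+1}}$-measurable variables $\zeta_j$ under three conditions:

1. the sum of their conditional variances up to time $t$ tends in probability to $\int_0^tV(\sigma_s)ds$;
2. the sum of their conditional fourth moments tends to zero in probability;
3. each $\zeta_j$ is conditionally orthogonal to the increment over $[T_j,T_{j+1}]$ of $W$, and of every bounded martingale orthogonal to $W$.

The first sum is a Riemann sum, and it converges by (H2) and the continuity of $V$. The second sum is $O(c^2)$. Orthogonality to $W$ holds because $\Xi$ is even. Orthogonality to the other martingales holds because, by Itô's representation theorem, $\zeta_j$ is a stochastic integral with respect to $W$ over $[T_j,T_{j+1}]$. ∎

*Proof of Theorem 9.* Let $G^c_t:=\mathrm{TV}^c(X,t)-\mathbb E\,\mathrm{TV}^c(X,t)-J_t$, and fix $m$. By (2.2), (3.5) and Lemma 13, it suffices to consider the times $T_n$. With $R_n$ as in Lemma 14 for $Y=X^0$,
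$$
G^c_{T_n}=c\sum_{j<n}\big(F(X^{T_j},[0,m])-J^{T_j}_m-\mathbb EF(X^0,[0,m])\big)+c\,(R_n-\mathbb ER_n).
$$
The maximum of the last term over $T_n\le T$ has $L^2$ norm at most $2\sqrt{T/m}+c$.

The sum differs from $\sum_{j<n}\zeta_j$, taken with $\Xi=F(\cdot,[0,m])$, by a sum of independent centered variables. Their total variance tends to zero by Lemma 15. Apply Doob's inequality and Lemma 16, and then let $m\to\infty$ using (3.2). ∎

### 3.3. Proof of Theorem 4

We now use all of (H1)–(H3), still with $P=0$. Put
$$
D_1(s):=\Delta_1(X^s)-J^s_1,\qquad D_k(s):=\Delta_k(X^s)\quad(k\ge2).
$$
Choose jointly measurable versions of
$$
\mu_k(s):=\mathbb E[D_k(s)\mid\mathcal F_s]=\mathbb E[\Delta_k(X^s)\mid\mathcal F_s],\qquad \mu_k^0(s):=\mathbb E[\Delta_k(Z^s)\mid\mathcal F_s].
$$

**Lemma 17.** *There is $q>0$ such that, for all small $c$ and all $s$ and $k$, each of the quantities*
$$
\mathbb P(\Delta_k(X^s)\ne0),\qquad\mathbb P(\Delta_k(Z^s)\ne0),\qquad\mathbb ED_k(s)^2,\qquad|\mu^0_k(s)|
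$$
*is at most $Ce^{-qk}$. Moreover, $\sum_k\mu_k^0(s)=c\,\ell^c(\Sigma_s,\nu_s)$.*

*Proof.* By the Cameron–Martin theorem, $\mathbb P(\|\sigma w-\varphi\|_{[0,1]}\le\rho/2)$ is bounded below, uniformly over the matrices $\sigma$ allowed by (H1). Combine this with (3.4). For small $c$, each $[i,i+1]$ is then a regeneration interval of $X^s$ with conditional probability bounded below, given $\mathcal F_{s+ic^2}$. The same is true for $Z^s$.

The bounds for $k\ge2$ now follow from Theorem 12 and $|\Delta_k|\le1$. For $k=1$ they follow from Lemma 13. For the last claim, apply (2.8) to $Z^s$, take conditional expectations, divide by $n$ and let $n\to\infty$. ∎

Apply (2.8) on the grid $(\theta+i)c^2$, $i\ge0$, up to its last point in $[0,t]$, and average over $\theta\in[0,1]$. By (2.2) and (3.5), the two end pieces are negligible. Therefore
$$
\mathrm{TV}^c(X,t)-J_t=\frac1c\sum_{k\ge1}\int_0^{(t-kc^2)_+}D_k(s)\,ds+o(1),\tag{3.6}
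$$
where $o(1)$ tends to zero in probability, uniformly on $[0,T]$. We split $D_k=\mu_k+(D_k-\mu_k)$ and treat the two parts in turn.

#### The centering

**Lemma 18.** *For small $c$, we have $\mathbb E|\mu_k(s)-\mu_k^0(s)|\le Cck^2e^{-qk/4}$. For fixed $k$ and almost every $s$, the left side is $o(c)$.*

*Proof.* All supremum norms in this proof are taken on $[0,k]$. By (H1), (H2) and Doob's inequality,
$$
\big(\mathbb E\|X^s-Z^s\|^2\big)^{1/2}\le Cck .\tag{3.7}
$$
By Lemma 11,
$$
|\Delta_k(X^s)-\Delta_k(Z^s)|\le24\,\|X^s-Z^s\|\,(N(X^s)+N(Z^s))\,1_{\{\Delta_k(X^s)\ne0\text{ or }\Delta_k(Z^s)\ne0\}} .
$$
Hölder's inequality with exponents $2,4,4$, together with Lemmas 13 and 17, proves the first claim.

For the second claim, fix an $s$ at which (H3) holds and $\mathbb E\int_s^{s+h}|b_r-b_s|\,dr=o(h)$. Almost every $s$ has both properties. It suffices to show that, for $\Phi=F(\cdot,I)$ with $I$ a fixed subinterval of $[0,k]$,
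$$
\mathbb E\big|\mathbb E[\Phi(X^s)-\Phi(Z^s)\mid\mathcal F_s]\big|=o(c).\tag{3.8}
$$

*Step 1: the first order perturbation.* Write $w=w^s$ and
$$
Y_u:=b_su+\int_0^u(\Theta_sw_r)\,dw_r .
$$
This process is unchanged when $w$ is replaced by $-w$. We have $X^s-Z^s=c(Y+R)$, where
$$
R_u=\int_0^u(b_{s+c^2r}-b_s)\,dr+\int_0^u\Big(\frac{\sigma_{s+c^2r}-\sigma_s}c-\Theta_sw_r\Big)dw_r+\frac1{c^2}\int_s^{s+c^2u}\!\!\int(\gamma_r-\gamma_s)(z)\,\mathfrak q(dr,dz).
$$
The first two terms tend to zero uniformly in probability, by the choice of $s$. Split the third term according to whether $\Gamma\le\eta$ or $\Gamma>\eta$. By (H2), the supremum of the first part has second moment at most $Ck^2a(\eta)$. The supremum of the second part has expectation at most $C_\eta k^{3/2}c$. Thus $\|R\|\to0$ in probability. By (3.7), $\|R\|$ is bounded in $L^2$, so it tends to zero in $L^{3/2}$.

*Step 2: replacing the perturbation by a drift.* Let $\pi_H$ be the projection onto the centered ball of radius $H$. For $\delta>0$ put
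$$
y_u:=\sigma_s^\top\Sigma_s^{-1}\,\pi_H\Big(\frac{Y_u-Y_{(u-\delta)_+}}\delta\Big),\qquad Y'_u:=\int_0^u\sigma_sy_r\,dr .
$$
The process $y$ is bounded, adapted, and even in $w$. Without the projection, $Y'_u$ would equal $\delta^{-1}\int_{(u-\delta)_+}^uY_r\,dr$. Given $\varepsilon>0$, we can therefore choose $\delta$ and then $H$ so that $\mathbb E\|Y-Y'\|^2\le\varepsilon^2$. The choice does not depend on $c$, because the joint law of $(b_s,\sigma_s,\Theta_s,w)$ does not.

Put $Z':=Z^s+cY'$. For $c\le1/H$, Lemma 13 applies to $Z'$ with a constant independent of $\varepsilon$. Lemma 11 and Hölder's inequality with exponents $3/2$ and $3$ give
$$
\limsup_{c\searrow0}c^{-1}\,\mathbb E|\Phi(X^s)-\Phi(Z')|\le C_k\,\varepsilon .\tag{3.9}
$$

*Step 3: the cancellation.* Let
$$
\Lambda:=\int_0^ky_u\cdot dw_u,\qquad\mathcal E:=\exp\Big(-c\Lambda-\frac{c^2}2\int_0^k|y_u|^2du\Big).
$$
Given $\mathcal F_s$, the density $\mathcal E$ is a function of $w$ alone, and the jump part of $Z^s$ is independent of $w$. Girsanov's theorem therefore gives $\mathbb E[\Phi(Z')\mathcal E\mid\mathcal F_s]=\mathbb E[\Phi(Z^s)\mid\mathcal F_s]$. Hence
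$$
c^{-1}\,\mathbb E[\Phi(Z')-\Phi(Z^s)\mid\mathcal F_s]=\mathbb E\Big[\Phi(Z')\,\frac{1-\mathcal E}c\,\Big|\,\mathcal F_s\Big].
$$
Since $y$ is bounded, $\|(1-\mathcal E)/c-\Lambda\|_2\to0$, and $\Lambda$ is bounded in $L^4$. By Lemma 13, $\Phi(Z')$ is bounded in $L^2$. By (3.4) and Lemma 11, $\Phi(Z')-\Phi(\sigma_sw)\to0$ in probability. Consequently
$$
\mathbb E\Big|\Phi(Z')\,\frac{1-\mathcal E}c-\Phi(\sigma_sw)\Lambda\Big|\to0 .
$$
Now $\Phi(\sigma_sw)$ is even in $w$ and $\Lambda$ is odd, so $\mathbb E[\Phi(\sigma_sw)\Lambda\mid\mathcal F_s]=0$. Combining this with (3.9) and letting $\varepsilon\to0$ proves (3.8). ∎

By Lemma 17,
$$
\sup_{t\le T}\Big|\frac1c\sum_k\int_0^{(t-kc^2)_+}\mu_k(s)\,ds-\int_0^t\ell^c(\Sigma_s,\nu_s)\,ds\Big|\le\frac1c\sum_k\int_0^T|\mu_k-\mu_k^0|\,ds+Cc\sum_kke^{-qk}.\tag{3.10}
$$
The right side tends to zero in $L^1$, by Lemma 18 and dominated convergence.

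#### The fluctuations

It remains to find the limit of
$$
G^c_t:=\frac1c\sum_k\int_0^{(t-kc^2)_+}(D_k(s)-\mu_k(s))\,ds .
$$

**Lemma 19.** *Let $\xi(s)$ be jointly measurable and $\mathcal F_{s+kc^2}$-measurable for each $s$, with $\mathbb E[\xi(s)\mid\mathcal F_s]=0$. Then*
$$
\mathbb E\sup_{t\le T}\Big|\frac1c\int_0^t\xi(s)\,ds\Big|^2\le4k\int_0^T\mathbb E\,\xi(s)^2\,ds .
$$

*Proof.* Write the integral as $\int_0^{kc^2}\sum_{j:\,r+jkc^2\le t}\xi(r+jkc^2)\,dr$. For each $r$, the partial sums form a martingale. Apply the Cauchy–Schwarz inequality in $r$, and then Doob's inequality. ∎

Fix $m$, and recall that $T_j=jmc^2$. For $s\in[T_j,T_{j+1})$ put
$$
\tilde D_k(s):=\Delta_k(\sigma_{T_j}w^s)\,1_{\{s+kc^2\le T_{j+1}\}},\qquad\tilde\mu_k(s):=\mathbb E[\tilde D_k(s)\mid\mathcal F_s].
$$
Define $\tilde G^c$ from $\tilde D_k-\tilde\mu_k$ in the same way as $G^c$.

If $s+kc^2\le T_{j+1}$, then $|D_k(s)-\tilde D_k(s)|\le4E_m(T_j)$. Here we use that the increments of $J$ cancel in $\Delta_k$ for $k\ge2$. The remaining $s\in[0,T]$ form a set of measure at most $(T+mc^2)k/m$. On this set $\tilde D_k=0$ and $\mathbb ED_k^2\le Ce^{-qk}$. Applying Lemma 19 for each $k$, and then Lemma 15, we get
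$$
\limsup_{c\searrow0}\Big\|\sup_{t\le T}|G^c_t-\tilde G^c_t|\Big\|_2\le C\sum_k\sqrt k\,\sqrt{k/m}\;e^{-qk/2}\le\frac C{\sqrt m}.\tag{3.11}
$$

Since $w^s$ is independent of $\mathcal F_s$, the variable $\tilde\mu_k(s)$ is $\mathcal F_{T_j}$-measurable. Hence $\tilde G^c_{T_n}=\sum_{j<n}\zeta_j$, with $\zeta_j$ as in Lemma 16 for the even functional
$$
\Xi_m(f):=\sum_{k\le m}\int_0^{m-k}\Delta_k(f(u+\cdot))\,du=\int_0^1F(f,[\theta,\theta+m-1])\,d\theta .
$$
The oscillation of $\tilde G^c$ on each $[T_n,T_{n+1}]$ is $O(c)$ in $L^4$, so the largest of these oscillations tends to zero in probability. Lemma 16 now gives
$$
\tilde G^c\to^{st}\int_0^\cdot V_m(\sigma_s)^{1/2}dB_s,\qquad V_m(\sigma):=m^{-1}\operatorname{Var}\Xi_m(\sigma w).
$$

By (2.2),
$$
|\Xi_m(f)-F(f,[0,m])|\le2+F(f,[0,1])+F(f,[m-1,m]).
$$
Together with (3.2), this shows that $|V_m(\sigma)^{1/2}-v(\sigma\sigma^\top)^{1/2}|\le Cm^{-1/2}$ for $|\sigma|\le K$. Letting $m\to\infty$ and using (3.11), we conclude that
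$$
G^c\to^{st}\int_0^\cdot v(\Sigma_s)^{1/2}dB_s .
$$
With (3.6) and (3.10), this proves (1.5), and hence Theorem 4. ∎

### 3.4. Proof of Corollary 5

Compose the coefficients with the projection onto a large ball. The solution is unchanged until it leaves that ball, and the probability that it leaves before time $T$ tends to zero as the radius grows. So we may assume that the coefficients are bounded and Lipschitz, and that $\sigma\sigma^\top$ is uniformly positive definite.

Then (H1) holds with $\Gamma(z)=C|z|1_{\{|z|\le1\}}$. Condition (H2) follows from
$$
\mathbb E[|X_t-X_s|^2\wedge1\mid\mathcal F_s]\le C(t-s).
$$
The probability that $P$ jumps in $(s,s+\delta]$ is $O(\delta)$. Hence (3.4) implies (H3), with $\Theta_s=\sigma'(X_s)\sigma(X_s)$, provided that $\sigma$ is almost surely differentiable at $X_s$. By Rademacher's theorem, it suffices to show that the law $\mathcal L$ of $X_s$ has a density for each $s>0$. We use the idea of [4].

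Let $X'$ be obtained by running the process on $[s-\delta,s]$ with the frozen coefficients $(0,\sigma_{s-\delta},\gamma_{s-\delta})$ and without $P$. By (3.7), the variable $X_s-X'-(P_s-P_{s-\delta})$ is $O(\delta)$ in $L^2$. Given $\mathcal F_{s-\delta}$ and $\mathfrak p$, the variable $X'$ is Gaussian with covariance at least $\delta K^{-1}I_d$.

Let $g_\varepsilon$ be the Gaussian kernel with covariance $\varepsilon^2I_d$. The preceding facts give
$$
\|\mathcal L*g_\varepsilon-\mathcal L*g_{\varepsilon/2}\|_{L^1}\le C(\delta/\varepsilon+\delta+\varepsilon^2/\delta).
$$
The first two terms are the cost of replacing $X_s$ by $X'$, and the last is the bound for $X'$. Take $\delta=\varepsilon^{3/2}$ and sum over small dyadic $\varepsilon$. Then $\mathcal L*g_\varepsilon$ converges in $L^1$, so $\mathcal L$ has a density. ∎

## 4. Proof of Theorem 2

### 4.1. Proof for Brownian motion

Let $X=\sigma w$ and fix $t>0$. Along $c_n=\sqrt t/n$, inequalities (3.1) and (3.2) show that $c_n\mathrm{TV}^{c_n}(X,t)$ has mean $t\kappa(\sigma\sigma^\top)+O(n^{-2})$ and variance $O(n^{-2})$. By the Borel–Cantelli lemma it converges almost surely to $t\kappa(\sigma\sigma^\top)$. Since $\mathrm{TV}^c$ is monotone in $c$ and $c_{n+1}/c_n\to1$, the convergence holds as $c\searrow0$.

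Now let $X=\int\sigma\,dw$, where $\sigma$ is bounded, predictable, and constant on the intervals of a deterministic partition. Condition at the left end of each interval and use (2.2). This gives
$$
c\,\mathrm{TV}^c(X,t)\to\int_0^t\kappa(\sigma_s\sigma_s^\top)\,ds\quad\text{a.s.}\tag{4.1}
$$

### 4.2. Proof for semimartingales

For fixed $t$, let $\overline V(f)$ and $\underline V(f)$ be the upper and lower limits of $(c\,\mathrm{TV}^c(f,t))^{1/2}$ as $c\searrow0$. Apply (2.1) with $c_1=\theta c$ and $c_2=(1-\theta)c$, and use
$$
\inf_{0<\theta<1}\Big(\frac{x^2}\theta+\frac{y^2}{1-\theta}\Big)=(x+y)^2\qquad(x,y\ge0).
$$
We obtain
$$
\overline V(f+g)\le\overline V(f)+\overline V(g),\qquad\underline V(f+g)\le\underline V(f)+\overline V(g).\tag{4.2}
$$

By [9, Theorem 1], for every real càdlàg semimartingale $Y$, the quantity $c\,\mathrm{TV}^c(Y,t)$ converges almost surely to the bracket of the continuous martingale part $Y^{\rm cont}$. By (2.3), every semimartingale $Y$ in $\mathbb R^d$ therefore satisfies
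$$
\overline V(Y)^2\le\sqrt d\,\langle Y^{\rm cont}\rangle_t\quad\text{a.s.}\tag{4.3}
$$
In view of (4.2) and (4.3), we may replace $X$ by $X^{\rm cont}$.

Change time by the inverse of $t+\langle X\rangle_t$. Both sides of the assertion are compatible with this change, the right side because $\kappa$ is homogeneous. The brackets now have bounded densities. By [6, Theorem 3.4.2], we can write $X=\int\sigma\,dw$ on an extension of the probability space, with $\sigma$ bounded.

Choose uniformly bounded integrands $\sigma^n$ of the kind used in (4.1), with $\int_0^t|\sigma-\sigma^n|^2ds\to0$ almost surely. By (4.1)–(4.3), both $\overline V(X)$ and $\underline V(X)$ differ from
$$
\Big(\int_0^t\kappa\big(\sigma^n_s(\sigma^n_s)^\top\big)\,ds\Big)^{1/2}
$$
by at most $d^{1/4}(\int_0^t|\sigma-\sigma^n|^2ds)^{1/2}$. Let $n\to\infty$ and use the continuity of $\kappa$. This proves (4.1) for $X$, almost surely for all rational $t$.

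The functions $t\mapsto c\,\mathrm{TV}^c(X,t)$ are nondecreasing and the limit is continuous. Hence the convergence is uniform on compact sets. Undoing the time change completes the proof. ∎
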